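\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\DM}{\mathcal{DM}^{\mathrm{ext}}_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\rb}{\partial^{*}}
\newcommand{\mb}{\partial^{\mathrm m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
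\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Cauchy's stress theorem without majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cauchy fluxes, stress theorem, divergence-measure fields, normal traces, admissible bodies}
\subjclass[2020]{74A10, 28C05, 49Q15}

\begin{document}

\begin{abstract}
Existing versions of Cauchy's stress theorem for irregular fluxes postulate additivity, locality, a balance law, and a quantitative bound on the flux. We show that the bound can be dropped. If the traction is integrable on the boundary of each body, with no uniformity between bodies, then it is given by a stress field outside a single Lebesgue null set. This stress is automatically a divergence-measure field when all $C^1$ domains are bodies, although it need not be integrable for piecewise $C^2$ bodies. On the admissible classes of \v Silhav\'y and of Chen, Irving and Torres, the weight defining the class automatically controls the stress, provided it does not charge curves. In particular, a flux defined on all sets of finite perimeter has a locally bounded stress. We also construct a balanced system of point loads, defined on almost all polygons, for which Cauchy's theorem is false.
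\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem of majorants}
Cauchy's stress theorem states that a contact flux $\cF$ in balance with a volume production is generated by a vector field $\FF$, in the sense that
\begin{equation}\label{eq:cauchy}
\cF(S)=\int_S\FF\cdot\nu_S\dd\Hn
\end{equation}
on oriented surfaces $S$. The classical proof assumes that the flux has a continuous density. The problem of deriving \eqref{eq:cauchy} for irregular fluxes goes back to Noll \cite{Nol59}. Three hypotheses belong to the notion of a balanced contact flux. The flux across the boundary of a body $E$ is a measure, this measure depends locally on $E$, and
\begin{equation}\label{eq:balance}
\cF(\partial E)=\sigma(E)
\end{equation}
for a signed Radon measure $\sigma$, the \emph{production}.

All solutions of Noll's problem known to us add a fourth hypothesis, which is quantitative. Gurtin, Mizel \& Williams \cite{GMW68} require the density to be integrable over volumes. Gurtin \& Martins \cite{GM76} and Ziemer \cite{Zie83} assume $|\cF(S)|\le C\Hn(S)$; see also \cite{CTZ09}. \v Silhav\'y \cite{Sil85,Sil91} reached unbounded stresses through summability conditions, which in the work of Degiovanni, Marzocchi \& Musesti \cite{DMM99} take the form
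\begin{equation}\label{eq:hbound}
|\cF(S)|\le\int_Sh\dd\Hn\qquad\text{for some }h\in L^1_{\rm loc};
\end{equation}
see also \cite{Sch07}. Measure-valued stresses were treated in \cite{Sil08} and by Chen, Irving \& Torres \cite{CIT25}. The latter fix a Radon measure $m\ge0$ and bound the flux across the boundary of an open set $U$ by the weak$^*$ limits of $\eps^{-1}m\mres U_\eps$, where $U_\eps=\{x\in U:\dist(x,\partial U)<\eps\}$.

The majorants $h$ and $m$ also select the bodies on which the flux is defined. In an open set $\Omega\subset\R^n$, the two admissible classes are
\begin{align*}
\cP_{h,\sigma}&=\Big\{E\Subset\Omega\text{ normalized, of finite perimeter}:\ \int_{\rb E}h\dd\Hn<\infty,\ |\sigma|(\mb E)=0\Big\},\\
\cO_m&=\Big\{U\Subset\Omega\text{ open}:\ \liminf_{\eps\downarrow0}\eps^{-1}m(U_\eps)<\infty\Big\}.
\end{align*}
Irving \& Sharif \cite{IS26} recently compared these classes and the two resulting notions of Cauchy flux. In both notions the bound on the flux is a separate axiom, and it is the one from which the stress is built: it allows the fluxes across parallel hyperplanes to be integrated to a field. It thus assumes in advance that the stress, if there is one, has finite mass.

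Our aim is to determine what follows from the first three hypotheses alone.

\subsection{Main results}
We call a family of bodies \emph{stable} if it contains a box around each point and is closed under cutting by almost every coordinate hyperplane. Polyhedra, sets of finite perimeter, $\cP_{h,\sigma}$ and $\cO_m$ are examples. Precise definitions are given in Section~\ref{sec:defs}.

Our first result concerns distributed fluxes. A \emph{system of tractions} assigns to each body $E$ a density $q_E\in L^1(\rb E)$, subject only to locality and \eqref{eq:balance}. Neither a bound nor any measurable dependence on $E$ is required.

\begin{theorem}\label{thm:A}
Let $(q_E)$ be a system of tractions with production $\sigma$ on a stable family $\cB$ of normalized sets of finite perimeter.
\begin{enumerate}[label=(\roman*)]
\item There are a Borel field $\FF\colon\Omega\to\R^n$, unique almost everywhere, and an $\mathcal L^n$-null set $N$ such that, for every $E\in\cB$,
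\[
q_E=\FF\cdot\nu_E\qquad\Hn\text{-a.e. on }\rb E\setminus N.
\]
\item If $\cB$ contains all $C^1$ domains compactly contained in $\Omega$, then $\FF\in L^1_{\rm loc}$ and $\dv\FF=\sigma$. Moreover, $q_E\,\Hn\mres\rb E$ is the normal trace of $\FF$ for every $E\in\cB$.
\item If $\cB\supset\cP_{h,\sigma}$ for a non-negative Borel function $h\in L^1_{\rm loc}(\Omega)$, then the conclusions of (ii) hold, and $|\FF|\le C_K(1+h)$ almost everywhere on each compact $K\subset\Omega$.
\end{enumerate}
\end{theorem}

Since $N$ is null, (i) gives \eqref{eq:cauchy} on almost all surfaces in the sense of \cite{Sil91,DMM99}. By (i) and (iii), the axiom \eqref{eq:hbound} is itself a consequence of the others on almost all surfaces. Part (i) also covers stresses beyond the reach of the earlier theorems, since for piecewise $C^2$ bodies $\FF$ need not be locally integrable (Example~\ref{ex:nonint}).

Our second result allows the flux to concentrate. A \emph{flux on $\cO_m$} assigns to each $U\in\cO_m$ an arbitrary finite signed measure $\cF_U$ on $\partial U$, subject only to locality and \eqref{eq:balance}. A priori it could carry forces along edges, as in \cite{NV90}.

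\begin{theorem}\label{thm:B}
Let $m\ge0$ be a Radon measure on $\Omega$, and let $\cF$ be a flux on $\cO_m$ with production $\sigma$.
\begin{enumerate}[label=(\roman*)]
\item There are a map $\Phi(x)=(\Phi_1(x_1),\dots,\Phi_n(x_n))$, with each $\Phi_i$ Lipschitz and strictly increasing, and a divergence-measure field $\GG$ on $\Phi(\Omega)$, such that $\Phi_\#\cF_U$ is the normal trace of $\GG$ on $\partial\Phi(U)$ for every $U\in\cO_m$.
\item Suppose that $m$ vanishes on every rectifiable curve, or that the point loads $|\cF_U(\{x\})|$ are uniformly bounded. Then there is a unique $\FF\in\DM(\Omega)$ with
\[
\cF_U=(\FF\cdot\nu)_{\partial U}\qquad\text{for every }U\in\cO_m.
\]
It satisfies $\dv\FF=\sigma$, and $|\FF|\le C_K\,m$ on each compact $K\subset\Omega$.
\end{enumerate}
\end{theorem}

Part (ii) applies to every $m\in L^1_{\rm loc}$, which is the setting of \cite{IS26}. It yields a converse to \v Silhav\'y's sufficient condition \cite[Theorem 2.4]{Sil09} for a normal trace to be a measure.

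\begin{corollary}\label{cor:C}
Let $m$ vanish on every rectifiable curve. A field $\FF\in\DM(\Omega)$ has a measure as normal trace on every $U\in\cO_m$ if and only if $|\FF|\le C_Km$ on each compact $K\subset\Omega$. The fluxes on $\cO_m$ are in one-to-one correspondence with these fields.

In particular, the normal trace of $\FF$ is a measure on every open set $U\Subset\Omega$ of finite perimeter if and only if $\FF\in L^\infty_{\rm loc}$.
\end{corollary}

Hence every unbounded stress forces a restriction on the admissible bodies. The remaining hypotheses cannot simply be omitted. If $m$ charges curves, the change of variables in Theorem~\ref{thm:B}(i) may be necessary (Example~\ref{ex:loops}). If the flux is allowed to concentrate and is defined only on almost all polygons, then Cauchy's theorem is false (Example~\ref{ex:false}).

Several of our tools have precedents. The construction of a field from fluxes across coordinate hyperplanes, and the recovery of the flux by means of boxes, follow \cite{Sil85,DMM99,CIT25}. The density argument for Theorem~\ref{thm:A}(i) is modelled on Stepanoff's theorem on approximate differentiability \cite[3.1.4]{Fed69}. The majorants are obtained by a gliding hump argument; a one-dimensional relative is the fact that only Lipschitz functions preserve bounded variation under composition \cite{Jos81}. Lemma~\ref{lem:rect} adapts the slicing criterion for rectifiability \cite{Whi99,AK00}.

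\medskip
\noindent\textbf{Organization:} Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:cuts} we study the fluxes across hyperplanes and prove a Gauss--Green formula. The stress is constructed in Section~\ref{sec:stress}, and the majorants in Section~\ref{sec:major}. Section~\ref{sec:appl} contains the proof of Corollary~\ref{cor:C} and the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $n\ge2$, $\Omega\subset\R^n$ is open, and $\sigma$ is a signed Radon measure on $\Omega$. We write $d_D$ for the distance from a set $D$, $B_\eps(D)=\{d_D<\eps\}$, and $Q_r(x)$ for the open cube with centre $x$ and side $2r$. A \emph{box} is a product of bounded open intervals. We put $H_{i,t}=\{x_i=t\}$ and, when the index $i$ is understood,
\[
E^{<t}=E\cap\{x_i<t\},\qquad E^{>t}=E\cap\{x_i>t\}.
\]
For open sets, the inner layers satisfy
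\begin{equation}\label{eq:layers}
(U\cap V)_\eps\subset U_\eps\cup(U\cap V_\eps),\qquad\Big(\bigcup_jT_j\Big)_\eps\subset\bigcup_j(T_j)_\eps .
\end{equation}

A set $E$ is \emph{normalized} if it equals the set $E^1$ of its density points. Finite intersections of normalized sets are normalized. We denote by $\mb E$ the measure-theoretic boundary, by $\rb E$ the reduced boundary, and by $\nu_E$ the outer normal. We use the standard theory of sets of finite perimeter \cite{AFP00,Mag12}, including Federer's criterion \cite[4.5.11]{Fed69}: a bounded measurable set has finite perimeter if and only if $\Hn(\mb E)<\infty$.

Let $m\ge0$ be a Radon measure. By disintegration there are measures $m_{i,t}$ on $H_{i,t}\cap\Omega$ such that, for each Borel set $A\Subset\Omega$, the function $t\mapsto m_{i,t}(A)$ is the density of the absolutely continuous part of $(x_i)_\#(m\mres A)$. In particular $\int m_{i,t}\dd t\le m$. Apply Lebesgue's differentiation theorem to a countable dense set of continuous test functions. For each open $U\Subset\Omega$ and almost every $t$, this gives
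\begin{equation}\label{eq:slices}
\eps^{-1}m\mres\big(U\cap\{0<\pm(x_i-t)<\eps\}\big)\overset{*}{\rightharpoonup}m_{i,t}\mres U\qquad\text{in $\R^n$ as }\eps\downarrow0.
\end{equation}

\subsection{Divergence-measure fields}
The space $\DM(\Omega)$ consists of the $\R^n$-valued Radon measures $\FF$ whose divergence is a Radon measure. The \emph{normal trace} of $\FF$ on a Borel set $E\Subset\Omega$ is the distribution
\[
\langle\FF\cdot\nu,\phi\rangle_{\partial E}=\int_E\phi\dd(\dv\FF)+\int_E\nabla\phi\cdot\mathrm d\FF,\qquad\phi\in C^1(\R^n).
\]
It is supported on $\partial E$. When it is a measure, we denote it by $(\FF\cdot\nu)_{\partial E}$.

\subsection{Bodies and fluxes}\label{sec:defs}

\begin{definition}
A family $\cB$ of Borel sets $E\Subset\Omega$, called \emph{bodies}, is \emph{stable} if
\begin{enumerate}[label=(\alph*)]
\item every point of $\Omega$ lies in a box belonging to $\cB$;
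\item for every $E\in\cB$ and every $i$, we have $E^{<t},E^{>t}\in\cB$ for almost every $t$.
\end{enumerate}
\end{definition}

The family $\cP_{h,\sigma}$ is stable by Fubini's theorem, and $\cO_m$ is stable by \eqref{eq:layers} and \eqref{eq:slices}.

\begin{definition}\label{def:tractions}
Let $\cB$ be a stable family of normalized sets of finite perimeter. A \emph{system of tractions} with production $\sigma$ is a family of functions $q_E\in L^1(\Hn\mres\rb E)$, $E\in\cB$, such that
\begin{enumerate}[label=(\alph*)]
\item $q_E=q_{E'}$ holds $\Hn$-a.e.\ on $\{x\in\rb E\cap\rb E':\nu_E(x)=\nu_{E'}(x)\}$;
\item $\int_{\rb E}q_E\dd\Hn=\sigma(E)$.
\end{enumerate}
The associated flux is $\cF_E=q_E\,\Hn\mres\rb E$.
\end{definition}

\begin{definition}\label{def:flux}
Let $\cB$ be a stable family of open sets. A \emph{flux} with production $\sigma$ is a family of finite signed Borel measures $\cF_U$ on $\partial U$, $U\in\cB$, such that
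\begin{enumerate}[label=(\alph*)]
\item $\cF_U\mres A=\cF_V\mres A$ whenever $A$ is open and $U\cap A=V\cap A$;
\item $\cF_U(\partial U)=\sigma(U)$.
\end{enumerate}
\end{definition}

These are Definitions 5.2 and 5.5 of \cite{IS26} with the upper bound (d) removed. Of that bound we retain only countable additivity and, in the first case, the absence of flux through sets of zero area.

\section{Fluxes across hyperplanes}\label{sec:cuts}

In this section $\cF$ is given by either definition. Cover $\Omega$ by countably many boxes $R_k\in\cB$ and fix $i$. For almost every $t$, all the sets $R_k^{<t}$ and $R_k^{>t}$ are bodies. By locality, the measures $\cF_{R_k^{<t}}\mres(R_k\cap H_{i,t})$ fit together to a signed Radon measure $\tau_{i,t}$ on $\Omega\cap H_{i,t}$. The sets $R_k^{>t}$ define $\tau'_{i,t}$ in the same way.

We say that $\cF$ \emph{has no edge loads} if, for every body $E$, every $i$ and almost every $t$,
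\begin{equation}\label{eq:cut}
\cF_{E^{<t}}=\cF_E\mres\{x_i<t\}+\tau_{i,t}\mres E,\qquad
\cF_{E^{>t}}=\cF_E\mres\{x_i>t\}+\tau'_{i,t}\mres E.
\end{equation}

\begin{lemma}\label{lem:tractioncut}
A system of tractions has no edge loads.
\end{lemma}

\begin{proof}
For almost every $t$ we have $\Hn(\mb E\cap H_{i,t})=0$. Up to null sets, $\rb(E^{<t})$ is then the union of $\rb E\cap\{x_i<t\}$ and $E\cap H_{i,t}$, with normals $\nu_E$ and $e_i$ respectively \cite[Theorem 16.3]{Mag12}. Locality gives the first identity in \eqref{eq:cut}, and the second is symmetric.
\end{proof}

The corresponding fact for fluxes on $\cO_m$ will be proved in Section~\ref{sec:major}. We next show that measurability and the law of action and reaction are automatic.

\begin{lemma}\label{lem:meas}
Suppose that $\cF$ has no edge loads. Then $\tau'_{i,t}=-\tau_{i,t}$ for almost every $t$. After setting $\tau_{i,t}=0$ for $t$ in a null set, the function $t\mapsto\tau_{i,t}(A)$ is Borel for every Borel set $A\Subset\Omega$.
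\end{lemma}

\begin{proof}
We omit the index $i$. Fix a box $R\in\cB$ and put $\lambda=(x_i)_\#(|\cF_R|+|\sigma|\mres R)$. Let $S$ be a Borel set of full measure on which \eqref{eq:cut} holds for $R$. For $s\in S$ and almost every $t<s$, we may cut $R^{<s}$ at level $t$. The balance law for the resulting body gives
\begin{equation}\label{eq:slab}
|\tau_s(R)+\tau'_t(R)|\le\lambda((t,s)).
\end{equation}
Given $s<s'$ in $S$, let $t\uparrow s$ through levels allowed for both. We obtain
\[
|\tau_s(R)-\tau_{s'}(R)|\le\lambda([s,s')).
\]
Thus $s\mapsto\tau_s(R)$ has bounded variation on $S$, and it is continuous on $S$ away from the atoms of $\lambda$. Letting $s\downarrow t$ in \eqref{eq:slab} through a fixed countable dense subset of $S$, we find $\tau'_t(R)=-\tau_t(R)$ for almost every $t$.

By stability, there is a countable family of boxes in $\cB$ which approximates from inside every box contained in some $R_k$. Discard the null sets associated with this family. By dominated convergence, both conclusions extend to all boxes contained in some $R_k$. They extend to Borel sets by the $\pi$--$\lambda$ theorem.
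\end{proof}

It follows that $t\mapsto|\tau_{i,t}|(A)$ is Borel, and that the $\tau_{i,t}$-measure of a box is jointly Borel in $t$ and the vertices.

We will often iterate \eqref{eq:cut}. Let $E\in\cB$ and $R=\prod_i(a_i,b_i)$, and let $S_i^-\subset H_{i,a_i}$ and $S_i^+\subset H_{i,b_i}$ be the relatively open faces of $R$. Suppose the $2n$ levels are chosen one after another, each outside a null set depending on the previous ones. Then $E\cap R\in\cB$ and
\begin{equation}\label{eq:box}
\cF_{E\cap R}=\cF_E\mres R+\sum_{i=1}^n\Big(\tau_{i,b_i}\mres(E\cap S_i^+)-\tau_{i,a_i}\mres(E\cap S_i^-)\Big).
\end{equation}

Nothing so far makes $\tau_{i,t}$ integrable in $t$. This can always be achieved by rescaling the coordinates.

\begin{lemma}\label{lem:GG}
Suppose that $\cF$ has no edge loads. There are Borel functions $w_i\colon\R\to[0,1]$, positive almost everywhere, such that
\begin{equation}\label{eq:weights}
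\int w_i(t)\,|\tau_{i,t}|(K)\dd t<\infty\qquad\text{for every compact }K\subset\Omega.
\end{equation}
For any such functions, set
\[
\Phi_i(s)=\int_0^sw_i(t)\dd t,\qquad\mu_i=\int w_i(t)\,\tau_{i,t}\dd t,\qquad\GG=(\Phi_\#\mu_1,\dots,\Phi_\#\mu_n).
\]
Then $\GG\in\DM(\Phi(\Omega))$, $\dv\GG=\Phi_\#\sigma$, and $\Phi_\#\cF_E=(\GG\cdot\nu)_{\partial\Phi(E)}$ for every $E\in\cB$.
\end{lemma}

\begin{proof}
Exhaust $\Omega$ by compact sets $K_k$ and put $g_k(t)=|\tau_{i,t}|(K_k)$. Each $g_k$ is finite and has bounded support, so we can choose $c_k>0$ with $\mathcal L^1(\{g_k>c_k\})<2^{-k}$. The function $w_i=\inf_k\min\{1,c_k/g_k\}$ satisfies \eqref{eq:weights}. It is positive almost everywhere by the Borel--Cantelli lemma.

We claim that, for every body $E$ and every polynomial $\psi$,
\begin{equation}\label{eq:GG}
\int\psi\circ\Phi\dd\cF_E=\int_E\psi\circ\Phi\dd\sigma+\sum_{i=1}^n\int_E(\partial_i\psi)\circ\Phi\dd\mu_i .
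\end{equation}
For constant $\psi$ this is the balance law. Suppose it holds for all bodies when $\psi$ depends only on the first $k-1$ variables, and fix such a $\psi$. Applying it to $E\cap\{x_k<t\}$ and using \eqref{eq:cut}, we get for almost every $t$
\begin{multline}\label{eq:GGt}
\int_{\{x_k<t\}}\psi\circ\Phi\dd\cF_E+\int_E\psi\circ\Phi\dd\tau_{k,t}\\
=\int_{E\cap\{x_k<t\}}\psi\circ\Phi\dd\sigma+\sum_{i<k}\int_{E\cap\{x_k<t\}}(\partial_i\psi)\circ\Phi\dd\mu_i .
\end{multline}
Let $p$ be a polynomial in one variable, let $\chi=p\circ\Phi_k$, and choose $a,b$ with $\overline E\subset\{a<x_k<b\}$. Then $\chi'=(p'\circ\Phi_k)w_k$ almost everywhere, and
\[
\chi(x_k)=\chi(b)-\int_a^b\chi'(t)\mathbf 1_{\{x_k<t\}}\dd t\qquad\text{on }\overline E.
\]
Multiply \eqref{eq:GGt} by $-\chi'(t)$, integrate over $(a,b)$, and add $\chi(b)$ times \eqref{eq:GG}. By Fubini's theorem, the result is \eqref{eq:GG} for the polynomial $\psi(y)p(y_k)$. The claim follows by induction and linearity.

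By density, \eqref{eq:GG} holds for all $\psi\in C^1(\R^n)$. The map $\Phi$ is a homeomorphism onto its image. Taking $E=R_k$ and $\psi$ compactly supported in $\Phi(R_k)$ shows that $\dv\GG=\Phi_\#\sigma$. Then \eqref{eq:GG} is the assertion about normal traces.
\end{proof}

\section{Existence of the stress}\label{sec:stress}

In this section we prove the first two parts of Theorem~\ref{thm:A}. The point of (i) is that Cauchy's argument needs only one good box at each small scale. Such boxes exist at almost every point, however badly the tractions behave on other hyperplanes.

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
\textbf{Step 1.} (The field): Set
\[
F_i(x)=\lim_{k\to\infty}(k/2)^{n-1}\,\tau_{i,x_i}(Q_{1/k}(x))
\]
where the limit exists and is finite, and $F_i(x)=0$ elsewhere. By Lemmas~\ref{lem:tractioncut} and~\ref{lem:meas}, the field $\FF=(F_1,\dots,F_n)$ is Borel. Since $\tau_{i,t}\ll\Hn$, we have $\tau_{i,t}=F_i\,\Hn\mres H_{i,t}$. Any field satisfying (i) has this last property for almost every $t$, which proves uniqueness.

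\textbf{Step 2.} (The exceptional set): For $y\in\Omega$ and small $r>0$, let
\[
\omega(y,r)=\max_i\sup_{0<\rho\le r}\rho^{1-n}\int_{H_{i,y_i}\cap Q_\rho(y)}|F_i-F_i(y)|\dd\Hn .
\]
By Lebesgue's theorem on each hyperplane and Fubini's theorem, $\omega(y,r)\to0$ as $r\downarrow0$ for almost every $y$. The theorems of Egorov and Lusin provide countably many compact sets, covering almost all of $\Omega$, on each of which $\FF$ is continuous and this convergence is uniform.

Let $\Omega\setminus N$ consist of those $x$ which are density points of one of these sets and satisfy $|\sigma|(Q_r(x))=O(r^n)$. Then $\mathcal L^n(N)=0$, and $N$ does not depend on any particular body.

Fix $x\notin N$ and a corresponding compact set $K$. Call $t$ \emph{good} for $(i,r)$ if $H_{i,t}$ contains a point $y\in K\cap Q_{2r}(x)$. In that case $Q_{2r}(x)\subset Q_{4r}(y)$, so
\begin{equation}\label{eq:good}
\int_{H_{i,t}\cap Q_{2r}(x)}|F_i-F_i(x)|\dd\Hn\le(4r)^{n-1}\big(\omega(y,4r)+|\FF(y)-\FF(x)|\big)=o(r^{n-1}),
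\end{equation}
uniformly over good levels. Since $K$ has density one at $x$, the good levels fill $(x_i-2r,x_i+2r)$ up to a set of measure $o(r)$.

\textbf{Step 3.} (Blow-up): Let $E\in\cB$, and let $x\in\rb E\setminus N$ be a Lebesgue point of $q_E$ and $\nu_E$ with respect to $\Hn\mres\rb E$. This excludes only an $\Hn$-null subset of $\rb E\setminus N$.

The functions $q_{E'}-\FF(x)\cdot\nu_{E'}$, $E'\in\cB$, form another system of tractions with production $\sigma$. For small $r$, Step 2 lets us choose a box $R$ with $Q_r(x)\subset R\subset Q_{2r}(x)$ whose faces lie at good levels, and for which \eqref{eq:box} holds for this new system. The balance law for $E\cap R$ and \eqref{eq:good} give
\[
\int_{R\cap\rb E}\big(q_E-\FF(x)\cdot\nu_E\big)\dd\Hn
=\sigma(E\cap R)-\int_{E\cap\partial R}\big(\FF-\FF(x)\big)\cdot\nu_R\dd\Hn=o(r^{n-1}).
\]
Both $\Hn(R\cap\rb E)$ and $\Hn(Q_{2r}(x)\cap\rb E)$ are comparable to $r^{n-1}$. Dividing by the former and letting $r\downarrow0$ yields $q_E(x)=\FF(x)\cdot\nu_E(x)$.
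\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
It suffices to prove that $\FF\in L^1_{\rm loc}$, since Lemma~\ref{lem:GG} then applies with $w_i\equiv1$. Suppose that $\FF$ is not integrable near some point of $\Omega$, which we take to be the origin. Then there are $r_k\downarrow0$ with
\[
\int_{\{r_k\le|x|<2r_k\}}|\FF|\dd x\ge r_k^{1/2}.
\]
Put $\theta_k=r_k^{1/(4n)}$. By a covering argument, some ball $B_k$ of radius $\theta_kr_k$, with centre $z_k$ in this annulus, satisfies $\int_{B_k}|\FF|\dd x\ge c\,\theta_k^nr_k^{1/2}$. Here and below $c>0$ depends only on $n$.

Passing to a subsequence, we have $z_k/|z_k|\to v_1$ for some orthonormal basis $v_1,\dots,v_n$. Since
\[
c\,\theta_k|\FF|\le|\FF\cdot(v_2+\theta_kv_1)|+\sum_{j\ge2}|\FF\cdot v_j|,
\]
there are unit vectors $\nu_k$ with $|\nu_k\cdot v_1|\le\theta_k$ and $\int_{B_k}|\FF\cdot\nu_k|\dd x\ge c\,\theta_k^{n+1}r_k^{1/2}$. By Fubini's theorem, some section $D_k$ of $B_k$ by a hyperplane normal to $\nu_k$ satisfies $\Hn(D_k\cap N)=0$ and
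\[
\int_{D_k}|\FF\cdot\nu_k|\dd\Hn\ge c\,\theta_k^nr_k^{-1/2}=c\,r_k^{-1/4}.
\]

After passing to a further subsequence, $\nu_k\to\nu$ with $\nu\perp v_1$, and $r_{k+1}\le r_k/16$. For large $k$, the disc $D_k$ lies on the graph of an affine function $\ell_k$ over the annulus $\{y\in\nu^\perp:r_k/2<|y|<3r_k\}$. Moreover $|\nabla\ell_k|\to0$ and $\sup_{|y|\le4r_k}|\ell_k(y)|=o(r_k)$. Take $\zeta\in C_c^\infty((\frac14,4))$ equal to one on $[\frac12,3]$. The terms of
\[
g(y)=\sum_k\zeta(|y|/r_k)\,\ell_k(y)
\]
have disjoint supports, and their $C^1$ norms tend to zero. Thus $g$ is of class $C^1$, and its graph contains $D_k$ for all large $k$.

Near the origin this graph is part of the boundary of a $C^1$ domain $E\Subset\Omega$. By (i), $\int_{D_k}|q_E|\dd\Hn\to\infty$, which contradicts the integrability of $q_E$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:meas}, part (i), and the integrability of $\FF$ in (ii) use the balance law only through the inequality $|\cF_E(\partial E)|\le|\sigma|(E)$. The same is true of the bound in (iii), proved below. These conclusions therefore also hold under the weak balance law of \cite{GM76,DMM99}.
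\end{remark}

\begin{example}\label{ex:nonint}
One cannot replace $C^1$ by $C^2$ in (ii). Let $\cB$ consist of the bounded normalized subsets of $\R^2$ whose boundary is contained in finitely many compact regular $C^2$ arcs. This family is stable.

For $k\ge1$, let $B_k$ be the disc with centre $(4^{-k},8^{-k})$ and radius $16^{-k}$. Each arc meets only finitely many of these disjoint discs. Otherwise it would meet infinitely many along a branch through the origin with horizontal tangent. On such a branch $|x_2|\le Cx_1^2$, which fails on $B_k$ for large $k$.

Choose $\psi_k\in C_c^\infty(B_k)$ with $\int|\nabla\psi_k|\dd x=1$, and put $\FF=\sum_k\nabla^\perp\psi_k$. On the boundary of each body only finitely many terms are non-zero. Hence $q_E=\FF\cdot\nu_E$ is a system of tractions with production zero, but $\FF$ is not integrable near the origin.
\end{example}

\section{Existence of the majorant}\label{sec:major}

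The following lemma is the main step towards Theorem~\ref{thm:B}. It bounds the flux across hyperplanes and excludes edge loads at the same time. If its conclusion failed, we could assemble thin plates into one admissible body on which the flux has infinite variation.

\begin{lemma}\label{lem:hump}
Let $\cF$ be a flux on $\cO_m$, let $U\in\cO_m$, and fix $i$. There is $C<\infty$ such that, for almost every $t$,
\begin{equation}\label{eq:hump}
\min\{1,|\cF_{U^{<t}}(D)|\}\le C\,m_{i,t}(U\cap D)\qquad\text{for all compact }D\subset H_{i,t}.
\end{equation}
The same holds with $U^{>t}$ in place of $U^{<t}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $U^{<t}$. We write $m_t=m_{i,t}$, and we consider only levels at which \eqref{eq:slices} holds. For these, $U^{<t}\in\cO_m$.

\textbf{Step 1.} (Selection of levels): Suppose the assertion is false. Let $Z_k$ be the set of levels at which \eqref{eq:hump} fails for $C=2^k$. The sets $Z_k$ are bounded, decreasing and uncountable, so they have a common condensation point $t_*$. For each $t\in Z_k$ choose a compact set $D\subset H_{i,t}$ with
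\[
\theta:=\min\{1,|\cF_{U^{<t}}(D)|\}>2^km_t(U\cap D).
\]
An uncountable family of numbers in $(0,1]$ has a finite subfamily with sum in $[1,2]$. Hence every punctured neighbourhood of $t_*$ contains finitely many levels of $Z_k$ for which $\sum\theta\ge1$ and $\sum m_t(U\cap D)\le2^{1-k}$.

Make this choice for $k=1,2,\dots$, in neighbourhoods which shrink to $t_*$ and exclude the levels already chosen. We obtain distinct levels $t_j\ne t_*$ with $t_j\to t_*$, and compact sets $D_j\subset H_{i,t_j}$, such that
\begin{equation}\label{eq:select}
\sum_j|\cF_{U^{<t_j}}(D_j)|=\infty,\qquad\sum_ja_j<\infty,\quad\text{where }a_j=m_{t_j}(U\cap D_j)+2^{-j}.
\end{equation}

\textbf{Step 2.} (Construction of plates): For all sufficiently small $\delta_j>0$ we have
\begin{equation}\label{eq:delta}
\begin{gathered}
m_{t_j}\big(U\cap\overline{B_{\delta_j}(D_j)}\big)<a_j,\\
m\big(U\cap B_{\delta_j}(D_j)\cap\{t_j-\eps<x_i<t_j\}\big)\le a_j\eps\qquad\text{for }0<\eps\le\delta_j.
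\end{gathered}
\end{equation}
Indeed, first fix a closed neighbourhood of $D_j$ for which the first inequality holds. Then apply \eqref{eq:slices} and upper semicontinuity on this compact set. We also require that $\delta_j\le2^{-j}|t_j-t_*|$ and that the intervals $[t_j-\delta_j,t_j+\delta_j]$ be pairwise disjoint.

Let $\lambda_j$ be the image under $d_{D_j}$ of the restriction of $m$ to $U\cap B_{\delta_j}(D_j)\cap\{x_i<t_j\}$. By \eqref{eq:delta}, its mass is at most $a_j\delta_j$. By the weak type inequality for the maximal function on $\R$, the set of $s$ with $\sup_{\eps>0}\eps^{-1}\lambda_j((s-\eps,s))>4a_j$ has measure at most $\delta_j/2$. Choose $s_j\in(0,\delta_j)$ outside this set, and define
\[
T_j=B_{s_j}(D_j)\cap\{x_i<t_j\}.
\]
A point of $(T_j)_\eps$ satisfies $x_i>t_j-\eps$ or $d_{D_j}>s_j-\eps$. Therefore
\begin{equation}\label{eq:plate}
m\big(U\cap(T_j)_\eps\big)\le5a_j\eps\qquad\text{for all }\eps>0.
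\end{equation}

\textbf{Step 3.} (Conclusion): Let $W=U\cap\bigcup_jT_j$. By \eqref{eq:layers} and \eqref{eq:plate},
\[
m(W_\eps)\le m(U_\eps)+5\eps\sum_ja_j,
\]
so $W\in\cO_m$. In the open set $B_{s_j}(D_j)$, the body $W$ coincides with $U^{<t_j}$. Locality gives $\cF_W(D_j)=\cF_{U^{<t_j}}(D_j)$. Since the sets $D_j$ are disjoint and $\cF_W$ is a finite measure, this contradicts \eqref{eq:select}.
\end{proof}

The same construction works for bodies of finite perimeter.

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
Put $m=(1+h)\mathcal L^n$, so that $m_{i,t}=(1+h)\Hn\mres H_{i,t}$ for almost every $t$. Let $U$ be one of the boxes $R_k$. We claim that, for some $C$ and almost every $t$,
\begin{equation}\label{eq:humph}
\min\{1,|\tau_{i,t}(D)|\}\le C\,m_{i,t}(D)\qquad\text{for all compact }D\subset U\cap H_{i,t}.
\end{equation}

If not, repeat Step 1 above with $\tau_{i,t}$ in place of $\cF_{U^{<t}}$. Use only levels at which, in addition, the formula for $m_{i,t}$ holds and $|\sigma|(U\cap H_{i,t})=0$. Choose $\delta_j$ as in Step 2, and so small that $\overline{B_{\delta_j}(D_j)}\subset U$. By \eqref{eq:delta} and the coarea formula for $d_{D_j}$, there is $s_j\in(0,\delta_j)$ such that
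\[
\int_{\{x_i<t_j,\ d_{D_j}=s_j\}}(1+h)\dd\Hn\le2a_j,\qquad|\sigma|(\{d_{D_j}=s_j\})=0.
\]
The resulting plates $T_j$ satisfy $\int_{\partial T_j}(1+h)\dd\Hn\le3a_j$ and $|\sigma|(\partial T_j)=0$.

Let $W=\bigcup_jT_j$. Since $\delta_j\le2^{-j}|t_j-t_*|$, the set $W$ has density zero at every point of $H_{i,t_*}$. Away from this hyperplane the plates are locally finite. Thus $\mb W\subset\bigcup_j\partial T_j$, and Federer's criterion shows that $E=W^1$ belongs to $\cP_{h,\sigma}$. Near $D_j$ the set $E$ coincides with $\{x_i<t_j\}$, so $\cF_E(D_j)=\tau_{i,t_j}(D_j)$. This contradicts the integrability of $q_E$, and \eqref{eq:humph} follows.

The measures $m_{i,t}$ have no atoms. Applying \eqref{eq:humph} to small cubes and differentiating gives $|F_i|\le C(1+h)$ almost everywhere in $U$. Lemma~\ref{lem:GG} with $w_i\equiv1$ now completes the proof.
\end{proof}

We return to a flux $\cF$ on $\cO_m$. By locality, $\cF_{U^{<t}}$ agrees with $\cF_U$ on $\{x_i<t\}$ and with $\tau_{i,t}$ on $U\cap H_{i,t}$. The rest of $\partial(U^{<t})$ lies in $\partial U\cap H_{i,t}$, and there $\cF_{U^{<t}}$ vanishes by \eqref{eq:hump}. The same applies to $U^{>t}$. Thus \emph{$\cF$ has no edge loads}, and Section~\ref{sec:cuts} is available.

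By inner regularity, \eqref{eq:hump} also shows the following. For each box $U\in\cO_m$ there is $C\ge1$ such that, for every $i$ and almost every $t$,
\begin{equation}\label{eq:trunc}
\min\{1,|\tau_{i,t}(A)|\}\le C\,m_{i,t}(A)\qquad\text{for all Borel sets }A\subset U.
\end{equation}
The truncation matters only at large point loads. We show next that the balance law arranges these along curves.

\begin{lemma}\label{lem:rect}
Let $\Gamma_i=\{x\in\Omega:|\tau_{i,x_i}(\{x\})|>1\}$. After removing the points on a null set of levels of $x_i$, the Borel set $\Gamma_i$ is covered by countably many Lipschitz curves.
\end{lemma}

\begin{proof}
Take $i=1$ and write $x=(t,x')$. We work in a box $U\in\cO_m$, with $C$ as in \eqref{eq:trunc}. Let $M\in\mathbb N$ and $L=32nCM$. Let $P\subset\R^{n-1}$ be a rational open cube, and let $P'$ be the concentric cube of half the side. Let $I$ be a rational open interval with
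\[
I\times P\Subset U,\qquad4M|I|\le1,\qquad L|I|\le\dist(P',\partial P).
\]
Consider the set of points $x=(t,x')\in\Gamma_1\cap(I\times P')$ such that
\begin{gather}
|\tau_{1,t}|\big((\{t\}\times P)\setminus\{x\}\big)<\tfrac14,\label{eq:isolated}\\
(m+|\sigma|)\big(U\cap\{|x_1-t|<r\}\big)\le Mr\quad\text{for all }r>0.\label{eq:maximal}
\end{gather}
As $M,P,I$ vary, these countably many Borel sets cover $\Gamma_1\cap U$ outside a null set of levels. By \eqref{eq:isolated}, each is the graph of a Borel function $g\colon J\to P'$, where $J\subset I$. It suffices to prove that
\begin{equation}\label{eq:lip}
|g(t')-g(t)|_\infty\le L|t'-t|\qquad\text{for almost every }(t,t')\in J\times J.
\end{equation}
Indeed, the triangle inequality then gives \eqref{eq:lip} for any two density points of $J$ which each satisfy it with almost every other point.

By \eqref{eq:box} with $E=U$, Lemma~\ref{lem:meas} and Fubini's theorem, almost every box $R\Subset U$ satisfies
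\begin{equation}\label{eq:boxbalance}
\sum_{j=1}^n\big(\tau_{j,b_j}(S_j^+)-\tau_{j,a_j}(S_j^-)\big)=\sigma(R).
\end{equation}
Fix $t<t'$ in $J$ such that this holds for $R=(t,t')\times R'$, for almost every box $R'\subset P$. Almost every pair has this property. Put $\rho=L(t'-t)$ and $V=U\cap\{t<x_1<t'\}$.

For $j\ge2$, \eqref{eq:maximal} gives $\int m_{j,s}(V)\dd s\le M(t'-t)$. Hence each of the two intervals defined by $\rho/2<|s-g_j(t)|<\rho$ contains a set of positive measure on which
\[
C\,m_{j,s}(V)\le\frac{4CM}L=\frac1{8n}.
\]
Place the lateral faces of $R$ at such levels, so that \eqref{eq:trunc} and \eqref{eq:boxbalance} hold. By \eqref{eq:trunc}, each lateral face carries a flux of modulus at most $1/(8n)$. Also $|\sigma(R)|\le\frac14$. Therefore
\[
\big|\tau_{1,t'}(\{t'\}\times R')-\tau_{1,t}(\{t\}\times R')\big|<\tfrac12 .
\]
Since $g(t)\in R'\subset P$, the second term has modulus greater than $\frac34$ by \eqref{eq:isolated}. The first thus has modulus greater than $\frac14$, and \eqref{eq:isolated} forces $g(t')\in R'$. This proves \eqref{eq:lip}.
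\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\cF$ has no edge loads, (i) follows from Lemma~\ref{lem:GG}.

For (ii), suppose first that $m$ vanishes on rectifiable curves. By Lemma~\ref{lem:rect}, $m_{i,t}(\Gamma_i)=0$ for almost every $t$. By \eqref{eq:trunc}, for almost every $t$ each point of $\Gamma_i\cap H_{i,t}$ is an atom of $m_{i,t}$. Hence $\Gamma_i\cap H_{i,t}$ is empty for almost every $t$. Under either hypothesis of (ii), then, the atoms of almost every $\tau_{i,t}$ are bounded in modulus by a constant $\Lambda\ge1$.

Fix a box $U\in\cO_m$ and a Borel set $A\subset U$. If $A$ is a single point, or if $m_{i,t}(A)<1/C$, then \eqref{eq:trunc} gives
\[
|\tau_{i,t}(A)|\le\Lambda C\,m_{i,t}(A).
\]
Every Borel subset of $U$ has a countable partition into such sets: separate the atoms of $m_{i,t}$ and subdivide the remainder. Thus $|\tau_{i,t}|\le\Lambda C\,m_{i,t}$ on $U$.

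We may therefore take $w_i\equiv1$ in Lemma~\ref{lem:GG}. The field with components $F_i=\int\tau_{i,t}\dd t$ satisfies $|F_i|\le\Lambda C\,m$ on $U$, has divergence $\sigma$, and has normal trace $\cF_V$ on every $V\in\cO_m$.

Finally, suppose two fields have the same normal traces on all boxes $R\in\cO_m$. Testing with $\phi=1$ shows that their divergences agree on these boxes, and hence everywhere. Testing with $\phi=x_i$ then shows the same for the fields.
\end{proof}

\section{Applications to admissibility and counterexamples}\label{sec:appl}

\subsection{Optimality of the admissible classes}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
If the normal traces of $\FF$ on $\cO_m$ are measures, they form a flux with production $\dv\FF$. Theorem~\ref{thm:B}(ii), including its uniqueness statement, gives $|\FF|\le C_Km$.

The converse is the known direction \cite{Sil09,CIT25}, and we recall the argument. For $U\in\cO_m$, take $\theta_\eps\in C_c^\infty(U;[0,1])$ equal to one on $U\setminus U_\eps$, with $|\nabla\theta_\eps|\le C/\eps$. Testing $\dv\FF$ with $\phi\theta_\eps$ gives
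\[
|\langle\FF\cdot\nu,\phi\rangle_{\partial U}|=\lim_{\eps\downarrow0}\Big|\int\phi\,\nabla\theta_\eps\cdot\mathrm d\FF\Big|\le C\|\phi\|_\infty\liminf_{\eps\downarrow0}\eps^{-1}m(U_\eps).
\]
Together with Theorem~\ref{thm:B}(ii), this also gives the one-to-one correspondence.

Now take $m=\mathcal L^n$. The same cut-off functions show that every $U\in\cO_m$ has finite perimeter. Hence a field whose normal trace is a measure on all open sets of finite perimeter is locally bounded. Conversely, if $\FF$ is locally bounded and $U\Subset\Omega$ has finite perimeter, then $\dv(\mathbf 1_U\FF)$ is a measure by the product rule \cite{CT05}. So is the normal trace $\mathbf 1_U\dv\FF-\dv(\mathbf 1_U\FF)$.
\end{proof}

\subsection{Necessity of the hypotheses}
We first show that Theorem~\ref{thm:B}(ii) can fail when $m$ charges curves.

\begin{example}\label{ex:loops}
Let $\Omega=\R^n$, and let $\gamma_k$ be the oriented circle of radius $2^{-k}$ about the origin in a fixed plane. Put $m=\sum_{k\ge1}\mathcal H^1\mres\gamma_k$.

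For $U\in\cO_m$, consider the components of the sets $U\cap\gamma_k$ which are not whole circles. Each is an arc with endpoints on $\partial U$, so it contributes at least $2$ to $\liminf\eps^{-1}m(U_\eps)$. There are therefore only finitely many such arcs in total. Let $\cF_U$ be the sum over these arcs of $2^k(\delta_{\rm end}-\delta_{\rm start})$.

This is a flux on $\cO_m$ with production zero. By uniqueness, a representing field would equal $2^k$ times the unit tangent times $\mathcal H^1$ on each $\gamma_k$. It would have infinite mass near the origin. Hence no field in $\DM(\R^n)$ represents $\cF$.
\end{example}

Theorem~\ref{thm:A}(i) allows few bodies and distributed fluxes, whereas Theorem~\ref{thm:B} allows concentrated fluxes and requires many bodies. With few bodies and concentrated fluxes, linearity in the normal can fail. The compact set used below comes from Sawyer's construction of Besicovitch sets \cite{Saw87}; see also \cite{Wol99}.

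\begin{example}\label{ex:false}
Let $c_k=\sqrt{\log k}\,\sin(\log k)$. Every real number is a limit point of this sequence, and $\eta_l:=\sup_{k\ge l}|c_{k+1}-c_k|\to0$. Define the compact set
\[
K=\Big\{\sum_{k\ge1}\beta_k2^{-k}(1,c_k):\beta_k\in\{0,1\}\Big\}\subset\R^2 .
\]
For $c\in\R$ and any $l$, the image of $K$ under $x\mapsto x_2-cx_1$ is covered by $2^l$ intervals of length
\[
\sum_{k>l}|c_k-c|2^{-k}\le2^{-l}\big(|c_l-c|+2\eta_l\big).
\]
This image is therefore null. Thus, in every non-vertical direction, almost every line misses $K$.

Work in $\Omega=(0,1)\times\R$. Above each non-dyadic $t\in(0,1)$ there is exactly one point $(t,g(t))$ of $K$. Above a dyadic $t$ there are at most two, given by the one-sided limits of $g$; join them by a vertical segment. The lengths of these segments tend to zero. Let $\Sigma$ be their union with $K$.

The indicator function $\psi$ of the region below $\Sigma$ is locally constant on $\Omega\setminus\Sigma$. A non-vertical line missing $K$ has positive distance from $K$, so it meets only finitely many of the segments. A vertical line with non-dyadic abscissa meets $\Sigma$ once. Hence, in \emph{every} direction, almost every line meets $\Sigma$ in a finite set.

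Let $\cB$ consist of the open polygons $U\Subset\Omega$ whose sides lie on such lines and whose vertices avoid $\Sigma$. This family is stable, and it is even closed under almost every cut in every direction. Define $\cF_U$ to be the derivative of $\psi$ along the positively oriented boundary of $U$. It is a finite sum of signed Dirac masses, and $\cF$ is a flux on $\cB$ with production zero and no edge loads.

Let $\tau_{\nu,t}$ denote the flux across $\{x\cdot\nu=t\}$. For a measure-valued stress $\FF$, Cauchy's formula \eqref{eq:cauchy} reads $\int\tau_{\nu,t}\dd t=\nu\cdot\FF$. Here, however,
\[
\int_0^1\tau_{e_1,t}(K)\dd t=-1,\qquad\text{while}\qquad\int|\tau_{\nu,t}|(K)\dd t=0\quad\text{for all }\nu\ne\pm e_1 .
\]
The second identity would force $\FF\mres K=0$, contradicting the first. So no stress exists, even among $\sigma$-finite vector measures.
\end{example}

\begin{remark}
Countable additivity cannot be weakened to finite additivity. Take the flux of a non-zero constant field, and compose its values with a discontinuous additive map $\R\to\R$. The result is finitely additive, local and balanced with production zero. It is unbounded on the subsets of a flat face transverse to the field, so it is not given by a measure.
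\end{remark}

\end{document}
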